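\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=22.5cm,width=16cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainTheorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\ce}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
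\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}

\title{Closed orbits of real linear Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of St\"otzel, the closed orbits of a real reductive representation cover a dense Zariski open part of every subspace in which they have an interior point. We determine all linear Lie groups with finitely many components for which this holds in every tensor representation. For real reductive representations we also show that the union of the closed orbits is Zariski constructible, and that one closed orbit of maximal dimension can replace the interior point.
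\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Lie group with finitely many components and $V$ a finite dimensional real representation of $G$. We write $V_c$ for the union of the closed orbits and $\fg\subset\mathfrak{gl}(V)$ for the image of the Lie algebra of $G$. St\"otzel \cite{St} proved that if $V$ is real reductive and $V_c\cap W$ has an interior point in a subspace $W$, then $V_c\cap W$ contains a non-empty Zariski open subset of $W$. We determine exactly how far the assumption of reductivity can be relaxed.

A real Lie algebra is of \emph{type (R)} if all operators $\ad\xi$ have purely imaginary spectrum. We say that it is of \emph{type (SR)} if it is the direct sum of a semisimple ideal and an ideal of type (R). For $\xi\in\mathfrak{gl}(V)$ let $\xi_h$ be the hyperbolic part of $\xi$, which acts by $\operatorname{Re}z$ on the generalized eigenspace for $z\in\ce$. The \emph{defect} of the representation is
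\[
\delta:=\dim\spn\{\xi_h;\ \xi\in\fg\}-\dim\spn\{\xi_h;\ \xi\in\fg\text{ is a semisimple operator}\}.
\]
We call $V$ \emph{admissible} if $\fg$ is of type (SR) and $\delta\le1$. A representation is \emph{generated by $V$} if it is a subquotient of a finite sum of representations $V^{\otimes p}\otimes(V^*)^{\otimes q}$.

For a representation $E$ we consider a strong and a weak form of St\"otzel's statement.
\begin{itemize}
\item[(Z)] For every irreducible real algebraic set $X\subset E$, the set $E_c\cap X$ either contains a non-empty Zariski open subset of $X$ or lies in a countable union of proper algebraic subsets of $X$.
\item[(D)] If $E_c\cap W$ has an interior point in a subspace $W\subset E$, then it is dense in $W$.
\end{itemize}

\begin{mainTheorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] The representation $V$ is admissible.
\item[(b)] Every representation generated by $V$ satisfies {\rm(Z)}.
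\item[(c)] Every representation generated by $V$ satisfies {\rm(D)}.
\end{enumerate}
\end{mainTheorem}

The defect vanishes whenever $\fg$ contains the semisimple parts of its elements. Hence every completely reducible representation is admissible, even if the image of $G$ is not closed. If $X$ is $G$-invariant, then so is the largest Zariski open subset of $X$ inside $E_c$. Thus the theorem of \cite{St} is a special case of (a)$\Rightarrow$(b). For $X=W$, property (Z) also shows that the interior point is not needed: it suffices that $V_c\cap W$ is not a null set, or is not meagre.

Our second result sharpens the conclusion. We call $V$ \emph{saturated} if $\fg$ contains the Lie algebra of every compact subgroup of the Zariski closure of the image of $G$. Real reductive representations are admissible and saturated and have $\delta=0$, see Section~\ref{sec:adm}.

\begin{mainTheorem}\label{thm:sharp}
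Let $V$ be admissible and saturated.
\begin{enumerate}
\item The set $V_c$ is constructible in the real Zariski topology.
\item If $\delta=0$, then for every $n$ the set $\{v\in V_c;\ \dim G\cdot v=n\}$ is Zariski open in the algebraic set $\{v\in V;\ \dim G\cdot v\le n\}$.
\end{enumerate}
\end{mainTheorem}

In the situation of (2), let $X\subset V$ be an irreducible algebraic set and $n$ the largest dimension of an orbit meeting $X$. It follows that $V_c\cap X$ contains a non-empty Zariski open subset of $X$ if and only if $X$ meets a single closed orbit of dimension $n$.

Theorem~\ref{thm:main} also gives criteria which involve only the group.

\begin{corollary}\label{cor:groups}
\begin{enumerate}
\item All rational representations of a real linear algebraic group satisfy {\rm(D)} if and only if its Lie algebra is of type (SR).
\item All representations of a connected Lie group $G$ satisfy {\rm(D)} if and only if $\Lie(G)$ is of type (SR) and $\dim\Hom(G,\R)\le1$.
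\end{enumerate}
In both statements {\rm(D)} may be replaced by {\rm(Z)}.
\end{corollary}

The connected Lie groups of type (SR) are known in harmonic analysis as those with the rapid decay property (\cite{CPS}). We will not use this fact.

Two examples show the two obstructions to (D). The group of maps $x\mapsto\lambda x+m$, $\lambda>0$, acts on the vector fields $f(x)\partial_x$ with $\deg f\le2$. For $\deg f=2$ the orbit is closed if $f$ has no real zero, and not closed if $f$ has two. The second obstruction occurs already for commutative groups. Let $\R^2$ act on $\R^5$ by
\begin{equation}\label{eq:example}
(s,t)\cdot(a,b,c,x,y)=(a,\ b,\ c+as+bt,\ e^sx,\ e^ty).
\end{equation}
Here $\delta=2$. For $abxy\ne0$ the orbit is closed if and only if the subgroup $\{as+bt=0\}$ has a closed orbit through $(x,y)$, that is, if and only if $ab>0$. If we take $x,y\in\ce$ and replace $e^s,e^t$ by $e^{is},e^{it}$, then $\delta=0$ and the condition becomes $a/b\in\mathbb Q$. So countable unions are needed in (Z), and saturation is needed in Theorem~\ref{thm:sharp}.

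The closest earlier work is \cite{St}. It builds on the theorem of Birkes \cite{Bi} that a real orbit of a reductive algebraic group is closed exactly when the complex orbit is. For such groups Theorem~\ref{thm:sharp} follows from complex invariant theory, compare \cite[Section~4]{St}. Birkes' equivalence is known to hold for direct products of a reductive and a unipotent group and to fail for some solvable groups, see \cite{Bi,BT}. Dichotomies resembling (Z), for locally closed instead of closed orbits, are due to Arnal, Currey and Oussa \cite{ACO} for commutative groups and to I.~and D.~Belti\c t\u a \cite{BB} for nilpotent groups.

As in \cite{St} we compare $G$ with a larger group, but we adjoin a compact torus and do not use shifted moment maps. For the enlarged group we divide out the non-compact semisimple factor by means of its invariants (Section~\ref{sec:inv}). Up to a compact group, what remains is a nilpotent group with real weights. Its closed orbits are described by linear inequalities on a subspace which moves with the point (Section~\ref{sec:nil}). If $\delta\le1$, this subspace has at most two possible positions. In Section~\ref{sec:non} we reproduce one of the two obstructions above for every non-admissible group. We also show there that (c)$\Rightarrow$(a) becomes false if only $W=E$ is allowed in (D). We do not classify the groups with this weaker property.

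\section{Admissible representations}\label{sec:adm}

Representations and homomorphisms are continuous. The words open, closed and dense refer to the Euclidean topology unless we say Zariski. A set is \emph{constructible} if it is a finite union of Zariski locally closed sets. We often use that $\{v\in E;\ \dim\fh\cdot v\le r\}$ is algebraic for every subspace $\fh\subset\mathfrak{gl}(E)$. We begin with standard facts about orbits.

\begin{lemma}\label{lem:orbit}
Let a second countable Lie group $H$ act continuously on finite dimensional vector spaces $E$ and $F$, and let $v\in E$.
\begin{enumerate}
\item Assume that $H\cdot v$ is closed. If $h_jv$ converges, then $h_j=c_js_j$ with $(c_j)$ convergent in $H$ and $s_j\in H_v$. For a subgroup $H_1$, the orbit $H_1\cdot v$ is closed if and only if $H_1H_v$ is closed in $H$.
\item If $H$ has finitely many components, then $H\cdot v$ is closed if and only if $H^\circ\cdot v$ is.
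\item Let $\varphi\colon E\to F$ be continuous and equivariant, and let $H\cdot\varphi(v)$ be closed. Then $H\cdot v$ is closed if and only if $H_{\varphi(v)}\cdot v$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed orbit is locally compact, so $H/H_v\to H\cdot v$ is a homeomorphism by Baire's theorem. This gives (1). Part (2) follows, since $H^\circ H_v$ is an open subgroup and $H\cdot v$ is a finite union of translates of $H^\circ\cdot v$. In (3), one implication follows from $H_{\varphi(v)}\cdot v=H\cdot v\cap\varphi^{-1}(\varphi(v))$. For the other, let $h_jv\to w$. By (1) we have $h_j=c_js_j$ with $c_j\to c$ and $s_j\in H_{\varphi(v)}$. Then $c^{-1}w=\lim s_jv\in H_{\varphi(v)}\cdot v$.
\end{proof}

Algebraic groups and their rational representations are always defined over $\R$. We need the following known results.

\begin{theorem}\label{thm:known}
Let $E$ be a rational representation of a connected linear algebraic group $\bH$, let $H=\bH(\R)^\circ$ and $v\in E$.
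\begin{enumerate}
\item {\rm(\cite[2.3]{BHC})} The set $\bH(\ce)\cdot v\cap E$ is a finite union of $H$-orbits. They are closed if $\bH(\ce)\cdot v$ is closed.
\item {\rm(\cite{Bi})} If $\bH$ is reductive and $H\cdot v$ is closed, then $\bH(\ce)\cdot v$ is closed.
\item {\rm(\cite{RS}, \cite[Theorem~1.1]{BL})} If $\bH$ is reductive, then $E$ has an inner product such that every $H$-orbit meeting $\mathcal M:=\{w\in E;\ |hw|\ge|w|\text{ for all }h\in H\}$ is closed.
\item {\rm(\cite{Ro} and (1))} If $\bH$ is unipotent, then $H\cdot v$ is closed.
\end{enumerate}
\end{theorem}

Part (4) applies to every connected Lie group of unipotent matrices, since such groups are algebraic.

The representations generated by $V$ are the rational representations of the Zariski closure of the image of $G$ (\cite[3.5]{Wa}). A rational representation of the identity component of an algebraic group is a direct summand of the restriction of the induced representation. By Lemma~\ref{lem:orbit}(2) we may therefore assume from now on that \emph{$G$ is a connected Lie subgroup of $\GL(V)$}. It need not be closed, and it carries its Lie group topology.

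Let $\bG$ be the Zariski closure of $G$, let $\hat G=\bG(\R)^\circ$ and $\hg=\Lie(\hat G)$. By Chevalley's theorems, $[\hg,\hg]=[\fg,\fg]$, and a subalgebra spanned by algebraic subalgebras is algebraic (\cite[\S7]{Bo}). In particular $G$ is normal in $\hat G$. Let $\bG=\bL\ltimes\bN$ be a Levi decomposition, where $\bN$ is the unipotent radical. Every reductive subgroup is conjugate under $\bN(\R)$ to a subgroup of $\bL$ (\cite{Mo}). We write
\[
\hg=\fl\ltimes\fn,\qquad \fl=\fs\oplus\fc\oplus\ft\oplus\fa,\qquad \fk:=\fc\oplus\ft,\qquad \fd:=\fk\ltimes\fn .
\]
Here $\fs$ and $\fc$ are the sums of the non-compact and of the compact simple ideals of $\fl$, while $\ft$ and $\fa$ belong to the anisotropic and to the split part of the central torus of $\bL$. The corresponding connected subgroups of $\hat G$ are $S,C,T,A,N$ and the compact group $K=CT$. We have
\begin{equation}\label{eq:derived}
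\fs+\fc+[\hg,\fn]\subset\fg .
\end{equation}
In a rational representation $\fa$ is diagonalizable over $\R$, and $\fn$ acts trivially on the irreducible subquotients. Hence the elements of $\fd$ have purely imaginary spectrum.

\begin{lemma}\label{lem:trace}
If $\fa$ acts non-trivially on an irreducible rational representation $M$, then the trace on $M$ does not vanish on $\fg$.
\end{lemma}

\begin{proof}
The weight spaces of $\fa$ in $M$ are $\bG$-invariant, so $\fa$ acts by scalars. Therefore $\det_M$ is a non-trivial character of $\bG$. It is non-trivial on the connected Zariski dense subgroup $G$.
\end{proof}

\begin{lemma}\label{lem:SR}
The Lie algebra $\fg$ is of type (SR) if and only if $[\fs+\fa,\fn]=0$.
\end{lemma}

\begin{proof}
If $[\fs+\fa,\fn]=0$, then $\hg=\fs\oplus\fa\oplus\fd$ is a sum of ideals and $\fa\oplus\fd$ is of type (R). So $\fg=\fs\oplus(\fg\cap(\fa\oplus\fd))$ is of type (SR).

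Conversely, let $\fg=\fs'\oplus\fr$ with $\fs'$ semisimple and $\fr$ of type (R). A non-compact simple Lie algebra is not of type (R), so $\fs$ projects trivially to $\fr$ and $\fs\subset\fs'$. By Zariski density $\fs'$ is an ideal of $\hg$. Hence $[\fs,\fn]\subset\fs'\cap\fn=0$. For $\xi\in\fr$ the operator $\ad\xi$ maps $\hg$ into $\fg$ and kills $\fs'$, so its spectrum on $\hg$ is purely imaginary. Thus the trace on any irreducible subquotient of $\hg$ vanishes on $\fr$, and it also vanishes on $\fs'=[\fs',\fs']$. By Lemma~\ref{lem:trace}, $\fa$ acts trivially on these subquotients. Being diagonalizable, it is central in $\hg$.
\end{proof}

Assume that $\fg$ is of type (SR). Then $\hat G=SK\ltimes(A\times N)$, and $A\times N$ is a simply connected nilpotent group. We define
\[
G':=GT,\qquad \fg':=\fg+\ft,\qquad \fb:=\fg'\cap(\fa\oplus\fn),\qquad B:=\exp(\fb).
\]
By \eqref{eq:derived} we have $\fg'=\fs\oplus\fk\oplus\fb$. So $G'=SKB$ is a closed normal subgroup of $\hat G$, and $\hat G/G'\cong AN/B$ is a vector group. We write $\xi=\xi_\fa+\xi_\fn$ for $\xi\in\fb$ and put
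\[
\fa_0:=\fb\cap\fa\ \subset\ \fa_1:=\{\xi_\fa;\ \xi\in\fb\}.
\]
Note that $\fa_1$ is also the image of $\fg$ under the projection $\fs\oplus\fa\oplus\fd\to\fa$.

\begin{lemma}\label{lem:defect}
If $\fg$ is of type (SR), then $\delta=\dim\fa_1/\fa_0$.
\end{lemma}

\begin{proof}
Write $\xi\in\fg$ as $\sigma+\alpha+\eta\in\fs\oplus\fa\oplus\fd$. The summands commute, so $\xi_h=\sigma_h+\alpha$. The semisimple algebra $\fs$ contains the hyperbolic parts of its elements. They span $\fs$, since their span is an ideal meeting every simple ideal. Hence both spans in the definition of $\delta$ contain $\fs$, and the first equals $\fs\oplus\fa_1$.

If $\xi$ is semisimple, it is conjugate under $N$ to an element of $\fl$. This conjugation preserves $\fg$ and does not change $\alpha$. So we may assume $\eta\in\fk$, and then $\alpha\in\fg'\cap\fa=\fa_0$. Conversely, for $\alpha\in\fa_0$ there is a $\tau\in\ft$ with $\alpha+\tau\in\fg$. This element is semisimple with hyperbolic part $\alpha$. Thus the second span is $\fs\oplus\fa_0$.
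\end{proof}

\begin{remark}
For a real reductive representation in the sense of \cite{St}, the Cartan decomposition gives $\fg=[\fg,\fg]\oplus\fz_1\oplus\fz_2$. Here $[\fg,\fg]$ is semisimple, $\fz_1$ is the Lie algebra of a compact central torus, and $\fz_2$ is central and consists of symmetric operators. So $\fg$ is of type (SR) and $\delta=0$. The first two summands are algebraic, and $\hat G$ is the direct product of the corresponding subgroup of $G$ and a vector group. Hence the representation is saturated.
\end{remark}

\section{Invariants of the semisimple factor}\label{sec:inv}

In this section and the next, $\fg$ is of type (SR). Then the connected algebraic group $\bS$ with Lie algebra $\fs$ is normal in $\bG$.

Let $E$ be a rational representation of $\bG$. Choose homogeneous generators $f_1,\dots,f_r$ of the algebra $\R[E]^S$, with degrees $0<d_i\le m$. Let $F$ be the dual of the space of $S$-invariant polynomials of degree at most $m$. This is a rational representation of $\bG$ on which $S$ acts trivially. Evaluation defines an equivariant polynomial map
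\[
\pi\colon E\to F .
\]
Its complexification $\pi_\ce$ is the quotient map for $\bS(\ce)$ followed by a closed embedding. Hence $\pi_\ce$ sends $\bS(\ce)$-invariant algebraic sets to algebraic sets. Each non-empty fiber contains exactly one closed orbit, and all other orbits in the fiber have larger dimension (\cite[Ch.~1, \S2]{MFK}). The following real consequences are essentially known (\cite{Lu,RS}).

\begin{lemma}\label{lem:quot}
\begin{enumerate}
\item A fiber of $\pi$ contains only finitely many closed $S$-orbits.
\item If $Y\subset E$ is closed and $S$-invariant, then $\pi(Y)$ is closed.
\item For every $d$ there is a Zariski open set $\Omega_d\subset E$ on which $\dim S\cdot v\ge d$, such that an orbit $S\cdot v$ of dimension $d$ is closed if and only if $v\in\Omega_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:known}(2) the closed $S$-orbits in a fiber lie in one complex orbit, so (1) follows from Theorem~\ref{thm:known}(1).

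Let $\mathcal M$ be the closed cone given by Theorem~\ref{thm:known}(3) for $S$. A shortest vector in the closure of an orbit belongs to $\mathcal M$, so $\pi(Y)=\pi(Y\cap\mathcal M)$. A non-zero $v\in\mathcal M$ has a closed complex orbit different from $\{0\}$, so some $f_i(v)$ is non-zero. By compactness and homogeneity there is a $c>0$ with $\sum_i|f_i(v)|^{1/d_i}\ge c|v|$ on $\mathcal M$. Thus $\pi|_{\mathcal M}$ is proper, which gives (2).

For (3), let $Z_d\subset E^\ce$ be the algebraic set of points whose complex orbit has dimension less than $d$. Put $\Omega_d:=\{v\in E;\ \pi(v)\notin\pi_\ce(Z_d)\}$. A complex orbit of dimension $d$ is closed exactly when its fiber misses $Z_d$. Since $\dim_\R S\cdot v=\dim_\ce\bS(\ce)\cdot v$, the claim follows from Theorem~\ref{thm:known}(1),(2).
\end{proof}

\begin{proposition}\label{prop:reduce}
The orbit $G'\cdot v$ is closed if and only if both $S\cdot v$ and $G'\cdot\pi(v)$ are closed. Moreover
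\[
\dim G'\cdot v\ \ge\ \dim S\cdot v+\dim G'\cdot\pi(v),
\]
with equality if $S\cdot v$ is closed.
\end{proposition}

\begin{proof}
If $G'\cdot v$ is closed, it meets $\mathcal M$ and so contains a closed orbit $S\cdot gv=g(S\cdot v)$. Hence $S\cdot v$ is closed. The orbit $G'\cdot\pi(v)=\pi(G'\cdot v)$ is closed by Lemma~\ref{lem:quot}(2).

Let $H:=G'_{\pi(v)}$. Then $S\subset H$ and $\dim G'\cdot v=\dim H\cdot v+\dim G'\cdot\pi(v)$, which gives the inequality. If $S\cdot v$ is closed, then $H\cdot v$ is a finite union of translates of $S\cdot v$ by Lemma~\ref{lem:quot}(1). So $H\cdot v$ is closed and has the dimension of $S\cdot v$. If $G'\cdot\pi(v)$ is closed as well, then $G'\cdot v$ is closed by Lemma~\ref{lem:orbit}(3).
\end{proof}

\section{Actions of the nilpotent factor}\label{sec:nil}

Let $F$ be any rational representation of $\bG$ on which $S$ acts trivially. Since $\fa$ is central, its weight spaces $F_\chi$, $\chi\in\fa^*$, are $\hat G$-invariant. For $y=\sum y_\chi\in F$ and a set $I$ of weights we put $\supp(y):=\{\chi;\ y_\chi\ne0\}$ and $y_I:=\sum_{\chi\in I}y_\chi$. The support is constant along $\hat G$-orbits. For $z\in F$ we define the subspace
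\[
\fa(z):=\{\xi_\fa;\ \xi\in\fb,\ \xi_\fn z=0\}.
\]
It satisfies $\fa_0\subset\fa(z)\subset\fa_1$. For $\fn=0$ the next statement is the usual Hilbert--Mumford criterion for diagonalizable groups, see \cite[Section~4]{BL}.

\begin{proposition}\label{prop:criterion}
The orbit $G'\cdot y$ is not closed if and only if there are a proper, possibly empty, subset $I$ of $\supp(y)$ and an $\alpha\in\fa(y_I)$ such that
\[
\chi(\alpha)=0\ \text{ for }\chi\in I,\qquad \chi(\alpha)<0\ \text{ for }\chi\in\supp(y)\setminus I .
\]
\end{proposition}

\begin{proof}
For $b=\exp(\xi)\in B$ let $\theta(b):=\xi_\fa$ and $n(b):=\exp(\xi_\fn)$. The maps $\theta\colon B\to\fa$ and $n\colon B\to N$ are homomorphisms, and
\begin{equation}\label{eq:action}
by=\sum_\chi e^{\chi(\theta(b))}\,n(b)y_\chi .
\end{equation}
Given $I$ and $\alpha$, choose $\xi\in\fb$ with $\xi_\fa=\alpha$ and $\xi_\fn y_I=0$. Since $\exp(t\xi_\fn)$ is polynomial in $t$, we get $\exp(t\xi)y\to y_I$ for $t\to\infty$. The limit has smaller support than $y$, so it is not in $G'\cdot y$.

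Conversely, assume that $G'\cdot y=KB\cdot y$ is not closed. As $K$ is compact, $B\cdot y$ is not closed. Let $b_jy\to w\notin B\cdot y$. For $\chi\in\supp(y)$ the orbit $N\cdot y_\chi$ is closed by Theorem~\ref{thm:known}(4), so it is bounded away from $0$. By \eqref{eq:action} the sequence $\chi(\theta(b_j))$ is bounded above. After passing to a subsequence, it converges for $\chi$ in a subset $I\subset\supp(y)$ and tends to $-\infty$ for the other $\chi\in\supp(y)$. Then $n(b_j)y_I$ converges too.

Now let $B$ act on $\R^I\times F$ by
\[
b*\big((t_\chi)_{\chi\in I},\,z\big):=\big((t_\chi+\chi(\theta(b)))_{\chi\in I},\ n(b)z\big).
\]
This affine action is the restriction of a unipotent linear action to an affine hyperplane. Its orbits are therefore closed by Theorem~\ref{thm:known}(4). The sequence $b_j*(0,y_I)$ converges. By Lemma~\ref{lem:orbit}(1) we can write $b_j=c_js_j$, where $c_j\to c\in B$ and
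\[
\chi(\theta(s_j))=0\ \text{ for }\chi\in I,\qquad n(s_j)y_I=y_I .
\]
If $I=\supp(y)$, then $s_jy=y$ and $w=cy$, a contradiction. So $I$ is a proper subset. A vector fixed by a unipotent operator is killed by its logarithm, so $\theta(s_j)\in\fa(y_I)$. For $\chi\in\supp(y)\setminus I$ we have $\chi(\theta(s_j))=\chi(\theta(b_j))-\chi(\theta(c_j))\to-\infty$. Hence $\alpha=\theta(s_j)$ has the required properties for large $j$.
\end{proof}

\begin{proposition}\label{prop:constr}
Let $\delta\le1$ and let $E$ be a rational representation of $\bG$. Then the union $E'_c$ of the closed $G'$-orbits in $E$ is constructible.
\end{proposition}

\begin{proof}
Let $\pi\colon E\to F$ be as in Section~\ref{sec:inv}. The function
\[
z\mapsto\dim\fa(z)=\dim\{\xi\in\fb;\ \xi_\fn z=0\}-\dim\{\xi\in\fb\cap\fn;\ \xi z=0\}
\]
has constructible level sets in $F$. By Lemma~\ref{lem:defect}, $\fa(z)$ is $\fa_0$ or $\fa_1$, so it is determined by its dimension. Hence $F$ is a finite union of constructible sets on each of which $\supp(y)$ and all the spaces $\fa(y_I)$ are constant. By Proposition~\ref{prop:criterion}, $F'_c$ is the union of some of these sets. The union of the closed $S$-orbits in $E$ is constructible by Lemma~\ref{lem:quot}(3). Its intersection with $\pi^{-1}(F'_c)$ is $E'_c$ by Proposition~\ref{prop:reduce}.
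\end{proof}

\section{Non-admissible representations}\label{sec:non}

We treat the two ways in which admissibility can fail.

\begin{proposition}\label{prop:defect}
If $\fg$ is of type (SR) and $\delta\ge2$, then there is a rational representation $E$ of $\bG$ in which both $E_c$ and its complement have interior points.
\end{proposition}

\begin{proof}
The set $\fn_1:=\{\xi_\fn;\ \xi\in\fb\}$ is a subalgebra of $\fn$ and hence algebraic. The space $\fl+\fn_1$ contains $\fg$ and thus $[\hg,\hg]$. So it is an algebraic subalgebra containing $\fg$, which forces $\fn_1=\fn$. Let $Q:=\fa_1/\fa_0$. We can now define a linear map $\ell\colon\fn\to Q$ by $\ell(\xi_\fn):=\xi_\fa+\fa_0$ for $\xi\in\fb$. It vanishes on $\fb\cap\fn$, which contains $[\hg,\fn]$. Therefore $\Lambda(l\exp\nu):=\ell(\nu)$, for $l\in\bL$ and $\nu\in\fn$, is an algebraic homomorphism from $\bG$ to the vector group $Q$.

We view $Q^*$ as a space of linear forms on $\fa_1$. Fix $\alpha_*\in\fa_1\setminus\fa_0$. Since $\dim Q\ge2$, there are non-zero $p_1,p_2\in Q^*$ with $p_1(\alpha_*)>0$ and $p_2(\alpha_*)=0$. Extend $p_1$ linearly to $\fa$. The differentials of the real characters of $\bG$ form a lattice in $\fa^*$, which gives $\fa$ a rational structure. Choose a rational basis $\alpha_1,\dots,\alpha_r$ of $\fa$ such that $\alpha_*$ has positive coordinates and each $\alpha_i$ is so close to $\alpha_*$ that $p_1(\alpha_i)>0$. Let $\psi_1,\dots,\psi_r$ be real characters whose differentials $\chi_i$ are negative multiples of the dual basis vectors. Then the cone
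\[
\Gamma:=\{\alpha\in\fa;\ \chi_i(\alpha)\le0\text{ for all }i\}
\]
has $\alpha_*$ in its interior, and $p_1>0$ on $\Gamma\setminus\{0\}$.

Let $\bG$ act on $E:=Q^*\oplus\R\oplus\R^r$ by
\[
g\cdot(p,c,x):=\big(p,\ c+p(\Lambda(g)),\ (\psi_i(g)x_i)_i\big).
\]
The groups $S$ and $K$ act trivially, so $G$ and $G'$ have the same orbits. Let $y=(p,c,x)$ with $p\ne0$ and all $x_i\ne0$. Then $\supp(y)=\{0,\chi_1,\dots,\chi_r\}$. A set $I$ as in Proposition~\ref{prop:criterion} must contain $0$, and $\fa(y_I)=\ker p\subset\fa_1$ whenever $0\in I$. So $G\cdot y$ is closed if and only if $\ker p\cap\Gamma=\{0\}$. This holds for all $p$ near $p_1$. It fails for all $p$ near $p_2$, because then $\ker p$ contains a point near $\alpha_*$.
\end{proof}

For the second case we need a computation with similarities. A similarity of a Euclidean space has the form $g(x)=\lambda kx+m$, with $k$ orthogonal and ratio $\lambda>0$. Affine maps act on polynomial vector fields of degree at most two by push-forward.

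\begin{lemma}\label{lem:sim}
Let $P$ be a closed group of similarities of a non-zero Euclidean space which contains all translations and an element of ratio different from $1$. Let $u$ be a unit vector and $\Xi_{a,c}(x):=(a|x|^2+c)u$ with $a>0$. Then $P\cdot\Xi_{a,c}$ is closed if $c>0$ and not closed if $c<0$.
\end{lemma}

\begin{proof}
We have
\[
(g_*\Xi_{a,c})(x)=\lambda k\,\Xi_{a,c}(g^{-1}x)=\Big(\frac a\lambda|x-m|^2+c\lambda\Big)ku .
\]
Let $c>0$. If these fields stay bounded along a sequence in $P$, then $a/\lambda$ and $a|m|^2/\lambda+c\lambda$ stay bounded. So $\lambda$, $\lambda^{-1}$ and $m$ stay bounded, and a subsequence converges in $P$. Hence the orbit is closed.

Let $c<0$. Choose elements of $P$ with $\lambda_j\to\infty$, $k_j\to k$ and $m_j=\lambda_j\sqrt{-c/a}\,u$. The corresponding fields are
\[
\Big(\frac a{\lambda_j}|x|^2-2\sqrt{-ac}\,\langle x,u\rangle\Big)k_ju .
\]
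Their limit has degree one, whereas all fields in the orbit have degree two.
\end{proof}

\begin{proposition}\label{prop:notSR}
If $\fg$ is not of type (SR), then there are a rational representation $E$ of $\bG$ and a subspace $W$ with $\dim W\le3$ in which both $E_c\cap W$ and its complement have interior points.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:SR}, $\fs+\fa$ acts non-trivially on $\fn$. An $\bL$-invariant complement of $[\fn,\fn]$ generates $\fn$. So the $\bL$-module $\fn/[\fn,\fn]$ has an irreducible quotient $M$ on which $\fs+\fa$ acts non-trivially. We let $\bG$ act affinely on $M$, with $\bL$ acting linearly and $\exp(\nu)\in\bN$ translating by the image of $\nu$. The image of $[\hg,\fn]$ in $M$ is a non-zero submodule. By \eqref{eq:derived}, $G\cap N$ therefore induces all translations. Also by \eqref{eq:derived}, the image of $G$ in $\bL$ is $SCZ$ for a connected Lie subgroup $Z$ of $TA$.

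Choose a Cartan decomposition $\fs=\fk_S\oplus\fp_S$, a maximal commutative subspace $\fa_S\subset\fp_S$ and a regular element $\sigma\in\fa_S$. If $\fs=0$, take $\sigma=0$. The centralizer of $\sigma$ in $S$ is $K_0A_S$, where $A_S=\exp(\fa_S)$ and $K_0$ is a compact group centralizing $\fa_S$. Let $\bG$ act on $\fs$ through the adjoint action of its quotient $\bL$. Then $G\cdot\sigma=S\cdot\sigma$ is the adjoint orbit of a semisimple element, so it is closed. The stabilizer $G_\sigma$ contains $G\cap N$ and has image $K_0CA_SZ$ in $\bL$.

If $\fs$ acts non-trivially on $M$, then so does $\fa_S$, because it meets every simple ideal of $\fs$. In this case let $M_1$ be a weight space of $\fa_S$ for a non-zero weight, and $M_2$ the sum of the other weight spaces. Otherwise let $M_1=M$ and $M_2=0$. Both spaces are invariant under $K_0A_SKA$. Give $M_1$ an inner product invariant under the compact group $K_0K$. Since $A_S$ and $A$ act on $M_1$ by positive scalars, $G_\sigma$ acts on $M/M_2\cong M_1$ through a group $P$ of similarities which contains all translations.

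We check the other assumptions of Lemma~\ref{lem:sim}. If $\fs$ acts non-trivially on $M$, then $A_S$ provides a ratio different from $1$. Otherwise $\fa$ acts non-trivially on $M=M_1$, and $Z$ provides such a ratio by Lemma~\ref{lem:trace}. By Schur's lemma, the operators of $TA$ on $M$ generate a field $\mathbb F$ isomorphic to $\R$ or $\ce$. So $A_SZ$ acts on $M_1$ through a connected Lie subgroup of $\mathbb F^*$, and all such subgroups are closed. As $K_0C$ is compact, $P$ is closed.

Let $\mathcal X$ be the space of polynomial vector fields of degree at most two on $M$, and put $E:=\fs\oplus\mathcal X$. We regard a vector field on $M_1$ as one on $M$ which does not depend on the $M_2$-component. Its $G_\sigma$-orbit is then its $P$-orbit. Fix a unit vector $u\in M_1$ and let
\[
W:=\{(t\sigma,\ \Xi_{a,c});\ t,a,c\in\R\}.
\]
For $t\ne0$, Lemma~\ref{lem:orbit}(3) applied to the projection $E\to\fs$ shows that $G\cdot(t\sigma,\Xi_{a,c})$ is closed if and only if $P\cdot\Xi_{a,c}$ is. Lemma~\ref{lem:sim} completes the proof.
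\end{proof}

In Proposition~\ref{prop:notSR} one cannot always achieve $W=E$. The following group is not of type (SR). The result is not needed for the main theorems.

\begin{proposition}\label{prop:poincare}
Let $\bG=\bS\ltimes\bN$ be the Poincar\'e group $\mathrm{SO}(1,2)\ltimes\R^3$ and $G=\bG(\R)^\circ$. For every rational representation $E$, the set $E_c$ contains a non-empty Zariski open subset of $E$.
\end{proposition}

\begin{proof}
For $v\in E$ let $\bH_v$ be the image in $\bS\cong\mathrm{PGL}_2$ of the algebraic stabilizer $\bG_v$. Call $v$ \emph{good} if $\bG(\ce)\cdot v$ is closed and either $\bH_v=\bS$ or $\bH_v(\R)$ is compact. We show by induction on $\dim E$ that the good points are Zariski dense. The case $E=0$ is clear.

Let $F\subset E$ be an irreducible submodule and $\bar v=v+F$ a good point of $E/F$. It suffices to find a Zariski dense set of good points in $v+F$. Since $\bN$ acts trivially on $F$, the group $\bG_{\bar v}\cap\bN$ acts on $v+F$ by the translations of a subspace $F_0\subset F$. So $\bH_{\bar v}$ acts on the affine space $(v+F)/F_0$. Being reductive, it has a fixed point, and we identify this space with the representation $F/F_0$. Let $w\in v+F$ have image $\phi\in F/F_0$. Then $\bH_w$ is the stabilizer of $\phi$ in $\bH_{\bar v}$. By Lemma~\ref{lem:orbit}(3), $\bG(\ce)\cdot w$ is closed if $\bH_{\bar v}(\ce)\cdot\phi$ is closed.

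If $\bH_{\bar v}(\R)$ is compact, every $w$ is good by Theorem~\ref{thm:known}(2). Every $w$ is also good if $\bH_{\bar v}$ acts trivially on $F/F_0$. In the remaining case $\bH_{\bar v}=\bS$, and $F/F_0$ is the space of binary forms of some positive even degree. At a positive definite form $\phi$ the orbit map of $\mathrm{SL}_2(\R)$ is proper, so $w$ is good by Theorem~\ref{thm:known}(2). These $w$ form a non-empty open subset of $v+F$, which completes the induction.

In a constructible family of subsets of a complex variety, the parameters of the closed members form a constructible set (\cite[9.5]{EGA}). So the union of the closed $\bG(\ce)$-orbits in $E^\ce$ is constructible. It is Zariski dense and hence contains a non-empty Zariski open set. The real points of this set lie in $E_c$ by Theorem~\ref{thm:known}(1).
\end{proof}

\section{Proof of the main results}

It remains to pass from $G'$ back to $G$. Assume that $\fg$ is of type (SR), and let $\mathcal H$ be the set of Lie algebras of the closed subgroups $H$ with $G\subset H\subset G'$. Such a group equals $G(H\cap T)$, and a compact torus has only countably many closed subgroups. So $\mathcal H$ is countable.

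\begin{lemma}\label{lem:torus}
Let $v$ be a point of a rational representation of $\bG$. Then $G\cdot v$ is closed if and only if $G'\cdot v$ is closed and $\fg+\fg'_v\in\mathcal H$.
\end{lemma}

\begin{proof}
If $G\cdot v$ is closed, so is $G'\cdot v=T\cdot(G\cdot v)$. We may thus assume that $G'\cdot v$ is closed. By Lemma~\ref{lem:orbit}(1), $G\cdot v$ is then closed if and only if the subgroup $GG'_v$ is closed in $G'$.

The group $\hat G_v$ is open in a real algebraic group, so it has finitely many components. The image of $(\hat G_v)^\circ$ in the vector group $\hat G/G'$ is a linear subspace and hence simply connected. Therefore the kernel $(\hat G_v)^\circ\cap G'$ is connected, and $G'_v$ has finitely many components.

It follows that $G(G'_v)^\circ$, the connected subgroup with Lie algebra $\fg+\fg'_v$, has finite index in $GG'_v$. If it is closed, so is $GG'_v$. The converse holds because a subgroup of finite index in a Lie group contains all one-parameter subgroups, and is therefore open and closed.
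\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (a). Let $E$ be a rational representation of $\bG$ and $X\subset E$ an irreducible algebraic set. By Lemma~\ref{lem:torus} and Proposition~\ref{prop:constr}, $E_c\cap X$ lies in the constructible set $E'_c\cap X$. If the latter is contained in a proper algebraic subset of $X$, we are done. Otherwise it contains a non-empty Zariski open subset $X_0$ of $X$. Shrinking $X_0$, we may assume that $r:=\dim\fg\cdot v$ and $\dim\fg'\cdot v$ are constant on $X_0$. Then
\[
\fg+\fg'_v=\{\xi\in\fg';\ \xi v\in\fg\cdot v\}
\]
has constant dimension $k=r+\dim\fg'_v$ on $X_0$. For $\fh\in\mathcal H$ of dimension $k$ consider the algebraic set $X_\fh:=\{v\in X;\ \dim\fh\cdot v\le r\}$. Since $\fg\subset\fh$, a point $v\in X_0$ lies in $X_\fh$ if and only if $\fh\cdot v=\fg\cdot v$, that is, if and only if $\fh=\fg+\fg'_v$. Lemma~\ref{lem:torus} now gives
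\[
E_c\cap X_0=X_0\cap\bigcup_{\fh\in\mathcal H,\ \dim\fh=k}X_\fh .
\]
If some $X_\fh$ equals $X$, then $X_0\subset E_c$. If not, $E_c\cap X$ is covered by $X\setminus X_0$ and the countably many proper algebraic subsets $X_\fh$. This proves (b).

A countable union of proper algebraic subsets of a vector space has no interior point, and a non-empty Zariski open subset is dense. So (Z) implies (D), and (b) implies (c). Finally, (c) implies (a) by Propositions~\ref{prop:defect} and~\ref{prop:notSR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Saturation gives $\ft\subset\fg$, so $G=G'$, and (1) follows from Proposition~\ref{prop:constr}.

Let $\delta=0$, and let $\pi\colon V\to F$ be as in Section~\ref{sec:inv}. Now $\fa(z)=\fa_0$ for all $z$. By Proposition~\ref{prop:criterion}, an orbit $G\cdot y$ in $F$ is closed if and only if
\begin{equation}\label{eq:closed}
\text{every $\alpha\in\fa_0$ with $\chi(\alpha)\le0$ for all $\chi\in\supp(y)$ satisfies $\alpha y=0$.}
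\end{equation}
Since $\fa_1=\fa_0\subset\fg$, we have $\fg=\fs\oplus\fa_0\oplus\fd_0$ with $\fd_0:=\fg\cap\fd$. If $\alpha y=\eta y$ for $\alpha\in\fa_0$ and $\eta\in\fd_0$, then $\chi(\alpha)$ is a real eigenvalue of $\eta$ for each $\chi\in\supp(y)$, and hence zero. So $\fa_0\cdot y\cap\fd_0\cdot y=0$. Proposition~\ref{prop:reduce} yields
\begin{equation}\label{eq:dim}
\dim G\cdot v\ \ge\ \dim S\cdot v+\dim\fa_0\cdot\pi(v)+\dim\fd_0\cdot\pi(v),
\end{equation}
with equality if $S\cdot v$ is closed.

Let $G\cdot v_0$ be closed of dimension $n$. Then $S\cdot v_0$ is closed, say of dimension $d$, and equality holds in \eqref{eq:dim} at $v_0$. The set
\[
\mathcal U:=\{v\in\Omega_d;\ \supp\pi(v)\supset\supp\pi(v_0),\ \dim\fd_0\cdot\pi(v)\ge\dim\fd_0\cdot\pi(v_0)\}
\]
is a Zariski open neighborhood of $v_0$. For $v\in\mathcal U$ the annihilator of $\pi(v)$ in $\fa_0$ is contained in that of $\pi(v_0)$. So on $\mathcal U$ each of the three summands in \eqref{eq:dim} is at least as large as at $v_0$.

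Let $v\in\mathcal U$ with $\dim G\cdot v\le n$. Then $\dim G\cdot v=n$, and each summand has the same value as at $v_0$. For the first summand this means that $S\cdot v$ is closed, by Lemma~\ref{lem:quot}(3). For the second it means that the two annihilators agree. Together with the inclusion of the supports, this shows that \eqref{eq:closed} passes from $\pi(v_0)$ to $\pi(v)$. By Proposition~\ref{prop:reduce}, $G\cdot v$ is closed.
\end{proof}

\begin{remark}
Part (2) can fail for $\delta=1$. Replace the last entry $e^ty$ in \eqref{eq:example} by $e^s(y+tx)$. This representation of $\R^2$ is saturated and has $\delta=1$. For $ax\ne0$ the orbit has the maximal dimension $2$, and by Lemma~\ref{lem:orbit}(3) it is closed if and only if $b=0$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
An algebraic Lie algebra contains the semisimple parts of its elements. So (1) is Theorem~\ref{thm:main} for a faithful rational representation.

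In (2), $G$ is again an abstract connected Lie group. Type (SR) passes to quotients. So if $\Lie(G)$ is of type (SR), the same holds for its image in any representation. The projection $\hat G\to A\cong\fa$ then induces a surjection $G\to\fa_1$, whence $\delta\le\dim\fa_1\le\dim\Hom(G,\R)$. Under the stated conditions every representation is therefore admissible and satisfies (Z).

Conversely, let all representations satisfy (D). By example \eqref{eq:example}, $G$ does not map onto $\R^2$, so $\dim\Hom(G,\R)\le1$. Let $\fz$ be the center of $\Lie(G)$. Theorem~\ref{thm:main} for the adjoint representation gives $\Lie(G)/\fz=\bar\fs\oplus\bar\fr$ with $\bar\fs$ semisimple and $\bar\fr$ of type (R). The preimage $\fr$ of $\bar\fr$ is of type (R). Lift $\bar\fs$ to a semisimple subalgebra $\fs'$. It acts trivially on $\fz$ and on $\fr/\fz$, and hence on $\fr$. Thus $\Lie(G)=\fs'\oplus\fr$ is of type (SR).
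\end{proof}

\end{document}
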